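\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Pt}{\mathcal P}

\title{Min-Cut in Dynamic Streams from Row and Column Sums}
\author{Claude}
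\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Liu, Nguyen, Shah, and Woodruff that a $(1+\eps)$-approximate minimum cut of a weighted graph can be found in $\Ot(n/\eps)$ bits of space under general turnstile updates. The core of the theorem is a for-each cut sketch, which they build from perfect $\ell_1$-samplers, Cauchy projections, and a pseudorandom generator. Our sketch needs none of these. It shuffles the rows and columns of the weight matrix and stores the row and column sums of some random square submatrices. The analysis consists of a telescoping sum and a second-moment bound. The sketch is also smaller: it has $O(n/\eps)$ counters, with no hidden logarithmic factors. We also replace the for-all cut sparsifier, used as a black box in the reduction from minimum cut, by a short contraction argument.
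\end{abstract}

\section{Introduction}

The minimum cut of a graph measures how cheaply the graph can be disconnected, and computing it is a standard test for any model of graph computation. We consider the streaming model, in which an algorithm reads a sequence of changes to the edge weights once and must keep its memory small.

An exact answer requires $\Omega(n^2)$ bits~\cite{Zel11}, so the goal is a $(1+\eps)$-approximation. The first algorithms for dynamic streams obtained one by preserving every cut. This takes $\Ot(n/\eps^2)$ bits\footnote{$\Ot(\cdot)$ suppresses factors polylogarithmic in $n$.} for unweighted graphs~\cite{AGM12b}. For arbitrary weight updates, Chen, Khanna, and Li~\cite{CKL22} achieved $\Ot(n/\eps^3)$ bits, and Lin, Mirrokni, and Woodruff~\cite{LMW26} recently reduced this to $\Ot(n/\eps^2)$.

A better dependence on $\eps$ comes from \emph{for-each} cut sketches, which only have to be accurate on a cut chosen independently of their randomness. Andoni et al.~\cite{ACK16} constructed such sketches of size $\Ot(n/\eps)$ offline. Ding et al.~\cite{DGL25} solved approximate minimum cut in $\Ot(n/\eps)$ bits in insertion-only streams and showed that $\Omega(n/\eps)$ bits are necessary. Liu, Nguyen, Shah, and Woodruff~\cite{LNSW26} then reached the same upper bound under general turnstile updates.

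The proof in~\cite{LNSW26} is, to our knowledge, the only one for this model. It avoids graph decompositions, but it rests on several substantial tools. Its for-each sketch uses perfect $\ell_1$-samplers with fast updates~\cite{SWZ25} and the geometric-mean estimator for Cauchy projections~\cite{LHC07}. The latter needs a finite-precision analysis and a pseudorandom generator~\cite{Ind06}. The passage to minimum cut adds a for-all sparsifier~\cite{CKL22} and Karger's bound on the number of small cuts~\cite{Kar93}.

\begin{question}\label{q}
Can the $\Ot(n/\eps)$ bound for minimum cut in dynamic streams be proved without these tools?
\end{question}

\subsection{Our results}

We show that it can. The main step is a for-each sketch whose analysis uses only Chebyshev's inequality and the median trick.

\begin{result}[Formalized in Theorem~\ref{thm:foreach}]
Under general turnstile updates, $O(n/\eps)$ counters, each holding a sum of edge weights, suffice to estimate any fixed cut within a factor $1\pm\eps$ with probability $3/4$.
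\end{result}

Including its random choices, the sketch occupies $O(n\eps^{-1}\log n)$ bits. This is within one logarithmic factor of the $\Omega(n/\eps)$ lower bound of~\cite{ACK16}, which holds even offline. From it we recover the main theorem of~\cite{LNSW26}.

\begin{result}[Formalized in Theorem~\ref{thm:mincut}]
Under general turnstile updates, a $(1+\eps)$-approximate minimum cut can be found with high probability in one pass, with $\Ot(n/\eps)$ bits of space and $\polylog n$ update time.
\end{result}

The only streaming result we import is an $\ell_1$-sampler with constant relative error. It is used only to list candidate cuts, in a step that does not depend on $\eps$. The polylogarithmic update time is not new, since it also follows by combining~\cite{LNSW26} with~\cite{LMW26}. Our sketch never uses the symmetry of the weight matrix, so it also covers balanced directed graphs (Section~\ref{sec:directed}).

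\subsection{Technical Overview}

\paragraph{What row and column sums reveal.}
We start from two observations of~\cite{LNSW26}. Call a submatrix of the weight matrix a \emph{cell}. For a query set $S$, let $m_c^+$ be the weight in cell $c$ that leaves $S$, and $m_c^-$ the weight that enters $S$. The first observation is that the row and column sums of $c$ determine $m_c^+-m_c^-$. The second is that if rows and columns are each split at random into $b$ buckets, then $\sum_c m_c^+m_c^-$ is at most $w(S)^2/b^2$ in expectation, where $w(S)$ is the cut weight. What remains unknown in each cell is the cancelled weight $\min\{m_c^+,m_c^-\}$. The samplers and Cauchy projections of~\cite{LNSW26} are there to estimate it.

\paragraph{Recovering the cancelled weight by subdividing.}
We estimate it with more row and column sums. The quantity $f(c)=\max\{0,m_c^+-m_c^-\}$ is a lower bound on $m_c^+$, and it is exact when $c$ is a single entry. Splitting a cell improves the lower bound by some \emph{gain} $g(c)\ge0$. If we keep splitting down to single entries, the initial lower bounds and all the gains add up to exactly $w(S)$. A gain cannot exceed the cancelled weight, so $g(c)^2\le m_c^+m_c^-$. The second observation therefore bounds the second moment of the gains at every scale, and we can estimate their sum by sampling cells uniformly.

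\paragraph{Why few small cells are needed.}
Level $k$ is a grid with $b4^k$ buckets per side, and we sample an $8^{-k}$ fraction of its cells. Storing all of level $k$ would take about $nb\,4^k$ counters, so the sample takes about $nb\,2^{-k}$. The squared gains at level $k$ sum to at most $16^{-k}w(S)^2/b^2$ in expectation, so the sample has variance at most $2^{-k}w(S)^2/b^2$. Both series are geometric, and we take $b=\Theta(1/\eps)$.

\paragraph{Candidate cuts.}
To find a minimum cut, we need a polynomial-size list of cuts to query. Given a partition of the vertices, let each part, with probability $1/16$, sample an edge leaving it in proportion to weight. With constant probability no sampled edge crosses a fixed minimum cut, and contracting the sampled edges removes a constant fraction of the parts. We cannot tell which rounds are safe in this sense. However, there are only $O(\log n)$ rounds, so we can try every subset of them.

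\subsection{Related Work}

The independent bucketing of rows and columns, identity~\eqref{eq:diff}, and the collision bound of Claim~\ref{clm:collide} come from~\cite{LNSW26}, and we reprove them below. The new ingredient is the hierarchy of cells and its gains. Estimating a telescoping sum with fewer samples at finer levels is the multilevel Monte Carlo method~\cite{Hei01,Gil08}. Woodruff, Xie, and Zhou~\cite{WXZ26} recently applied that method to norm estimation, telescoping over the accuracy of a subroutine.

Querying a for-each sketch on a short list of candidates is the strategy of~\cite{ACK16,DGL25,LNSW26}. Our list combines Karger's random contractions~\cite{Kar93} with the sketch-based Bor\r{u}vka rounds of Ahn, Guha, and McGregor~\cite{AGM12a}. The estimate showing that one sampled edge per part rarely hits a minimum cut is the one behind the $k$-out contractions of Ghaffari, Nowicki, and Thorup~\cite{GNT20}.

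\section{Preliminaries}

\paragraph{Basic notation.}
We write $[n]=\{1,\dots,n\}$. ``With high probability'' means with probability at least $1-n^{-a}$, for any constant $a$ fixed in advance. A word has $O(\log n)$ bits.

\subsection{Streaming model}

The vertex set is $V=[n]$, and all weights start at zero. An update $(e,\Delta)$ adds the integer $\Delta$ to the weight $w_e$ of the pair $e$. The number of updates and their magnitudes are at most $\poly(n)$, so any sum of weights fits in a word. Weights may be negative during the stream, but the final weights are nonnegative. This is the model of~\cite{LNSW26}.

\subsection{Cuts}

Let $W$ be the $n\times n$ weight matrix, so that an update to $\{u,v\}$ changes both $W_{uv}$ and $W_{vu}$. For $S\subseteq V$, let $\partial S$ be the set of pairs with exactly one endpoint in $S$, and let
\[
w(S)=\sum_{u\in S,\ v\notin S}W_{uv}.
\]
A \emph{cut} is a set $S$ with $\emptyset\ne S\ne V$, and $\lambda$ is the minimum of $w(S)$ over all cuts.

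\subsection{\texorpdfstring{$\ell_1$}{L1} samplers}

The following is the sampler of Jowhari, Sa\u{g}lam, and Tardos, with constant relative error and inverse-polynomial failure probability. We use it only in Section~\ref{sec:candidates}.

\begin{proposition}[{\cite[Theorem 1]{JST11}}]\label{prop:sampler}
There is a random linear map $\Pi$ on vectors indexed by vertex pairs, and a decoder, with the following property. Fix a nonzero integer vector $x$ with entries of magnitude $\poly(n)$. Given $\Pi x$, the decoder fails with probability at most $n^{-3}$ and otherwise returns a pair. Each pair $e$ is returned with probability at most
\[
2|x_e|/\|x\|_1+n^{-3}.
\]
The random seed and $\Pi x$ take $\polylog n$ bits, and an update to $x$ takes $\polylog n$ time.
\end{proposition}

\subsection{Probabilistic Tools}

Besides the inequalities of Markov and Chebyshev, we use the \emph{median trick}. If each of $t$ independent estimates lies in a given interval with probability at least $3/4$, then by Hoeffding's inequality their median lies in it with probability at least $1-e^{-t/8}$.

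\section{Min-cut algorithm}

\begin{theorem}\label{thm:mincut}
Let $\eps\in(0,1)$. There is a one-pass algorithm for weighted undirected graphs in the general turnstile model that, with high probability, outputs a cut $S$ with $w(S)\le(1+\eps)\lambda$. It uses $O(n\eps^{-1}\log^2n)+n\polylog n=\Ot(n/\eps)$ bits of space and $\polylog n$ time per update.
\end{theorem}

The algorithm has two independent components. One proposes cuts and the other evaluates them.

\begin{lemma}\label{lem:candidates}
There is a linear sketch with $\Ot(n)$ bits and $\polylog n$ update time from which one can enumerate, in polynomial time and $\Ot(n)$ space, a list $\F$ of at most $n^{O(1)}$ cuts. With high probability, $\F$ contains a minimum cut.
\end{lemma}

\begin{theorem}\label{thm:foreach}
Let $\eps\in(0,1)$ and $\delta\in(0,1/2)$. There is a linear sketch for weighted undirected graphs in the general turnstile model that, for every fixed $S\subseteq V$, returns a value in $[(1-\eps)w(S),(1+\eps)w(S)]$ with probability at least $1-\delta$. It uses $O(n\eps^{-1}\log n\log(1/\delta))$ bits of space and $O(\log^2n\log(1/\delta))$ time per update.
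\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mincut}]
Maintain the two sketches independently, the second with accuracy $\eps/3$ and with $\delta=n^{-C}$ for a large constant $C$. Output the cut in $\F$ with the smallest estimate. The list is independent of the second sketch, so by a union bound all its cuts are estimated within a factor $1\pm\eps/3$ with high probability. If the list also contains a minimum cut, the output has weight at most $\frac{1+\eps/3}{1-\eps/3}\lambda\le(1+\eps)\lambda$.
\end{proof}

Lemma~\ref{lem:candidates} is already known, as it follows from a constant-accuracy sparsifier~\cite{LMW26} and cut counting~\cite{Kar93}. We give a direct proof in Section~\ref{sec:candidates}. The main task is Theorem~\ref{thm:foreach}, and we now describe the sketch. It has an integer parameter $b\ge1$ and works for any matrix $W$ with nonnegative final entries, symmetric or not.

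If $b\ge n$, we store $W$ in $n^2\le nb$ counters and answer exactly. Otherwise, let $K$ be the least integer with $N:=b4^K\ge n$, and pad $W$ with zeros to size $N\times N$. Note that $N<4n$.

Choose two independent uniformly random orderings of $[N]$, one for the rows and one for the columns. For $0\le k\le K$, divide each ordering into $b4^k$ intervals of equal length, the \textbf{buckets} of level $k$. A \textbf{cell} of level $k$ is a product $c=A\times B$ of a row bucket and a column bucket of that level. Let $\Q_k$ be the set of these cells, so $|\Q_k|=b^216^k$. A cell of level $k<K$ is the disjoint union of $16$ cells of level $k+1$, its \textbf{children}. A cell of level $K$ is a single entry. The row and column sums of $c=A\times B$ are
\[
\row_c(u)=\sum_{v\in B}W_{uv}\quad(u\in A),
\qquad
\col_c(v)=\sum_{u\in A}W_{uv}\quad(v\in B).
\]
For a query set $S$, define
\[
f(c)=\max\Bigl\{0,\ \sum_{u\in A\cap S}\row_c(u)-\sum_{v\in B\cap S}\col_c(v)\Bigr\}.
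\]
The \textbf{gain} of a cell of level $k<K$ is
\[
g(c)=\sum_{c'\text{ child of }c}f(c')-f(c).
\]
The row and column sums of the children of $c$ determine those of $c$, so they determine $g(c)$.

\begin{algorithm}[ht]
\caption{For-Each Cut Sketch from Row and Column Sums}\label{alg}
\begin{algorithmic}[1]
\item[] \textbf{Initialization:}
\STATE Choose the two orderings.
\STATE For $0\le k<K$, draw a list $D_k$ of $b^22^k$ cells from $\Q_k$, uniformly and independently, with replacement.
\STATE Call a cell \emph{stored} if it has level $0$ or is a child of a drawn cell. Keep a counter for each row sum and each column sum of each stored cell.
\item[] \textbf{When $\Delta$ is added to $W_{uv}$:}
\STATE Add $\Delta$ to $\row_c(u)$ and $\col_c(v)$ for every stored cell $c$ containing $(u,v)$.
\item[] \textbf{Recovery for a set $S$:}
\RETURN $\displaystyle \widehat w=\sum_{c\in\Q_0}f(c)+\sum_{k=0}^{K-1}8^k\sum_{c\in D_k}g(c)$.
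\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:space}
For every outcome of its random choices, Algorithm~\ref{alg} uses $O(nb)$ words and $O(\log^2n)$ time per update.
\end{claim}

\begin{proof}
A stored cell of level $k$ has $2N/(b4^k)$ counters. The total number of counters is therefore at most
\[
b^2\cdot\frac{2N}{b}+\sum_{k<K}16\,b^22^k\cdot\frac{2N}{b4^{k+1}}
=2Nb+8Nb\sum_{k<K}2^{-k}\le18Nb.
\]
We keep all random choices explicitly. The orderings take $O(N)$ words, and the lists contain $\sum_{k<K}b^22^k\le b^22^K\le Nb$ cells. An entry lies in one cell at each of the $O(\log n)$ levels. A binary search in a sorted table of the stored cells finds that cell's counters, if it has any.
\end{proof}

\subsection{Analysis}

Fix $S$. Call an entry $(u,v)$ \textbf{positive} if $u\in S$ and $v\notin S$, and \textbf{negative} if $u\notin S$ and $v\in S$. Let $m_c^+$ and $m_c^-$ be the total weights of the positive and negative entries of a cell $c$. Let $m^+=w(S)$ and $m^-=w(V\setminus S)$ be the corresponding totals for the whole matrix.

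In the difference that defines $f(c)$, each entry $W_{uv}$ of $c$ has coefficient $\mathbf 1[u\in S]-\mathbf 1[v\in S]$. Hence
\begin{equation}\label{eq:diff}
f(c)=\max\{0,\ m_c^+-m_c^-\}=m_c^+-\min\{m_c^+,m_c^-\}.
\end{equation}

\begin{claim}\label{clm:gain}
For every choice of the orderings,
\[
\sum_{c\in\Q_0}f(c)+\sum_{k<K}\sum_{c\in\Q_k}g(c)=m^+,
\]
and every gain satisfies $0\le g(c)\le\min\{m_c^+,m_c^-\}$.
\end{claim}

\begin{proof}
Since $\sum_{c\in\Q_k}g(c)=\sum_{c\in\Q_{k+1}}f(c)-\sum_{c\in\Q_k}f(c)$, the left-hand side telescopes to $\sum_{c\in\Q_K}f(c)$. A single entry cannot be both positive and negative, so $f(c)=m_c^+$ for $c\in\Q_K$ by~\eqref{eq:diff}. This proves the identity.

The function $t\mapsto\max\{0,t\}$ is subadditive, so $g(c)\ge0$. Each child $c'$ of $c$ has $f(c')\le m_{c'}^+$, so $g(c)\le m_c^+-f(c)=\min\{m_c^+,m_c^-\}$.
\end{proof}

\begin{claim}\label{clm:collide}
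For every level $k$, we have $\E\bigl[\sum_{c\in\Q_k}m_c^+m_c^-\bigr]\le m^+m^-/(b^216^k)$.
\end{claim}

\begin{proof}
The sum is the total of $W_{uv}W_{u'v'}$ over all positive entries $(u,v)$ and negative entries $(u',v')$ that lie in the same cell. For any positive $(u,v)$ and negative $(u',v')$, we have $u\ne u'$ and $v\ne v'$, because exactly one vertex of each pair is in $S$. With $q=b4^k$ buckets, two distinct rows share a bucket with probability $(N/q-1)/(N-1)\le1/q$. The same holds independently for two distinct columns. So the two entries share a cell with probability at most $1/q^2$.
\end{proof}

\begin{lemma}\label{lem:variance}
The output of Algorithm~\ref{alg} satisfies $\E[\widehat w]=m^+$ and $\Var(\widehat w)\le2m^+m^-/b^2$.
\end{lemma}

\begin{proof}
First fix the orderings. The level-$k$ term $X_k=8^k\sum_{c\in D_k}g(c)$ is a sum over independent uniform draws from $\Q_k$, and $|D_k|/|\Q_k|=8^{-k}$. Therefore
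\[
\E[X_k]=\sum_{c\in\Q_k}g(c),
\qquad
\Var(X_k)\le 64^k\,\frac{|D_k|}{|\Q_k|}\sum_{c\in\Q_k}g(c)^2\le8^k\sum_{c\in\Q_k}m_c^+m_c^-,
\]
where the last step uses the bound on $g(c)$ in Claim~\ref{clm:gain}. By the identity in that claim, $\widehat w$ has mean $m^+$ for every choice of the orderings. Given the orderings, the $X_k$ are independent, so their variances add. Averaging over the orderings with Claim~\ref{clm:collide} gives
\[
\E\bigl[(\widehat w-m^+)^2\bigr]\le\sum_{k<K}8^k\cdot\frac{m^+m^-}{b^216^k}\le\frac{2m^+m^-}{b^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foreach}]
In an undirected graph, $m^+=m^-=w(S)$. Take $b=\lceil3/\eps\rceil$. If $w(S)=0$, Lemma~\ref{lem:variance} shows that $\widehat w=0$. Otherwise, Chebyshev's inequality gives $\Pr[|\widehat w-w(S)|>\eps w(S)]\le2/9<1/4$. Return the median of $O(\log(1/\delta))$ independent copies. Claim~\ref{clm:space} gives the space and time bounds.
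\end{proof}

\subsection{Candidate cuts}\label{sec:candidates}

\begin{proof}[Proof of Lemma~\ref{lem:candidates}]
For each vertex $v$, let $x^v$ be its signed incidence vector. Its coordinate $e=\{u,v\}$ is $w_e$ if $v<u$ and $-w_e$ if $v>u$, and its other coordinates are zero. For $P\subseteq V$, the vector $x^P=\sum_{v\in P}x^v$ has $|x^P_e|=w_e$ on $\partial P$ and vanishes elsewhere, so $\|x^P\|_1=w(P)$.

\emph{The sketch.} Let $R=\lceil128(a+1)\ln n\rceil$, where $n^{-a}$ is the desired failure probability. For each $i\in[R]$, independently choose a sampler $\Pi_i$ from Proposition~\ref{prop:sampler} and a uniform residue $r_i$ modulo $16$. Store $\Pi_ix^v$ for all $i$ and $v$. This takes $\Ot(n)$ bits, and an update changes $2R$ of these sketches.

\emph{The list.} \textbf{Round $i$} acts on a partition of $V$ as follows. Number the parts in order of their smallest vertices, and call a part \textbf{active} if its number is $r_i$ modulo $16$. Decode $\Pi_ix^P=\sum_{v\in P}\Pi_ix^v$ for each active part $P$. Then, for every returned pair, merge the parts containing its endpoints.

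For $I\subseteq[R]$, let $\Pt_I$ be the partition obtained from the singletons by applying the rounds in $I$ in increasing order. Let $\F$ list, for every $I$, all cuts that are unions of at most $16$ parts of $\Pt_I$. It has at most $2^R(n+1)^{16}=n^{O(1)}$ entries, and we can enumerate them while holding one partition at a time.

\emph{Correctness.} Call a partition \textbf{finished} if some minimum cut is a union of at most $16$ of its parts. We must show that some $\Pt_I$ is finished. Fix a minimum cut $S^*$. We build $I$ by considering $i=1,\dots,R$ in turn, keeping $S^*$ a union of parts of the current partition. Once that partition is finished, we add no further rounds.

Suppose that when we reach $i$, the current partition is unfinished and has $m$ parts. Then $m>16$. Moreover, no part is a minimum cut, so every part has $w(P)\ge\lambda+1$, and in particular $x^P\ne0$. Call round $i$ \textbf{good} if each active part $P$ returns a pair in $\partial P\setminus\partial S^*$, and add $i$ to $I$ exactly when it is good. The current partition depends only on earlier rounds. Conditioned on those rounds, Proposition~\ref{prop:sampler} and a union bound give
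\[
\Pr[\text{round $i$ is not good}]
\le\frac1{16}\sum_P\Bigl(\frac{2\sum_{e\in\partial P\cap\partial S^*}w_e}{w(P)}+\frac1n\Bigr)
\le\frac1{16}\Bigl(\frac{4\lambda}{\lambda+1}+1\Bigr)<\frac12.
\]
Here $1/n$ covers the sampler's failure probability and its additive errors over all pairs. The second inequality holds because each pair in $\partial S^*$ leaves at most two parts.

A good round keeps $S^*$ a union of parts. It merges each of the at least $\lfloor m/16\rfloor\ge m/32$ active parts with another part, so the number of parts drops by at least $m/64$. Let $M_i$ be the number of parts after considering $i$, or $0$ if the partition is finished by then. We have shown that $\E[M_i]\le(1-1/128)\,\E[M_{i-1}]$, and $M_0\le n$. By Markov's inequality, the final partition is unfinished with probability at most $\E[M_R]\le ne^{-R/128}\le n^{-a}$.
\end{proof}

We have not tried to optimize the exponent in the size of $\F$. It governs the polynomial time spent after the stream, but affects the space and update time only by constant factors.

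\section{Balanced directed graphs}\label{sec:directed}

For a directed graph, let $W_{uv}$ be the weight of the edge from $u$ to $v$, so that $w(S)$ is the weight leaving $S$. The graph is \emph{$\beta$-balanced} if $w(V\setminus S)\le\beta\,w(S)$ for every cut $S$. For-each sketches of size $\Ot(n\sqrt\beta/\eps)$ for such graphs were given offline in~\cite{CCPS21} and for turnstile streams in~\cite{LNSW26}. Algorithm~\ref{alg} applies without change.

\begin{corollary}
Let $\beta\ge1$, $\eps\in(0,1)$, and $\delta\in(0,1/2)$. For directed graphs under general turnstile updates whose final graph is $\beta$-balanced, there is a linear sketch of $O(n\sqrt\beta\,\eps^{-1}\log n\log(1/\delta))$ bits that estimates $w(S)$ within a factor $1\pm\eps$, for any fixed cut $S$, with probability at least $1-\delta$. Its update time is $O(\log^2n\log(1/\delta))$.
\end{corollary}

\begin{proof}
Since $m^-\le\beta m^+$, Lemma~\ref{lem:variance} with $b=\lceil3\sqrt\beta/\eps\rceil$ gives $\Var(\widehat w)\le\frac29\eps^2w(S)^2$. The rest is as in the proof of Theorem~\ref{thm:foreach}.
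\end{proof}

\begin{remark}
The applications in~\cite{LNSW26} to $\ell_p$-norm $k$-partitioning and correlation clustering use the for-each sketch only through its guarantee, so Theorem~\ref{thm:foreach} can be substituted in both. The first of them still relies on a for-all sparsifier to list its candidates.
\end{remark}

\section*{AI disclosure}
This manuscript, including its proofs, was produced by an AI model.

\end{document}
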